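\documentclass{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{mtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}^1}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title{Memory loss by cancellation for time-dependent expanding maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{memory loss, time-dependent dynamical systems, transfer operators, expanding maps, piecewise expanding maps}

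\begin{abstract}
We give short proofs of the three theorems of Ott, Stenlund and Young on exponential loss of memory for compositions of expanding and piecewise expanding maps. The proofs follow the difference of two densities and use no coupling, cones or spectral theory.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the speed at which a composition $f_n\circ\dots\circ f_1$ of chaotic maps forgets its initial distribution. Two probability densities $\vp$ and $\psi$ are pushed forward by the same maps, and one asks whether the $L^1$ distance between their images decays exponentially. Ott, Stenlund and Young \cite{OSY} proved that it does in three settings: expanding maps of a manifold, piecewise expanding circle maps close to a given one, and piecewise expanding circle maps moving along a curve. We give simpler proofs of all three theorems.

The problem can be approached in two ways. One is to follow $\vp$ and $\psi$ separately, bound both from below, remove a common part, and check that the remainders can be treated in the same way. This is the coupling method of \cite{OSY}. The other is to follow only $u=\vp-\psi$. The $L^1$ norm of $u$ never increases, and it drops when positive and negative mass land in the same place. Expansion, for its part, reduces the derivative of $u$ when that derivative is large compared with $u$. We therefore measure $u$ by the \emph{larger} of its size and its derivative, suitably weighted. For smooth maps the maximum is taken before integrating, and for piecewise smooth maps after.

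The idea is easiest to see on the circle.

\begin{example}\label{ex:circle}
\textbf{Circle maps with large distortion.}
Let $f$ be a $C^2$ circle map with $|f'|\ge\lambda>1$ and $|f''|/|f'|^2\le D$. Its transfer operator satisfies $|(\cP_fu)'|\le\cP_f(\lambda^{-1}|u'|+D|u|)$. A $C^1$ function $u$ with integral zero vanishes somewhere, so $|u|\le\int|u'|$. Hence $\cP_f$ contracts $\int|u'|$ provided $\lambda^{-1}+D<1$. This argument is well known; see \cite[Section 2]{L18}. By Gronwall's inequality, however, the same zero gives
\[
|u|\le e^{L}\int(|u'|-L|u|)^+\qquad\text{for every }L\ge0.
\]
For $L=D/(1-\lambda^{-1})$, applying $\cP_f$ lowers $\int\max\{|u'|,L|u|\}$ by at least $(1-\lambda^{-1})\int(|u'|-L|u|)^+$. This norm is therefore contracted however large $D$ is. Section~\ref{s:smooth} carries out the same computation on a manifold.
\end{example}

For maps without discontinuities, the shortest earlier argument known to us is the coupling proof of Korepanov, Kosloff and Melbourne \cite[Section 3]{KKM}; see also \cite{Z}. It is written for one full-branch map but adapts to sequences. It uses an invariant class of positive functions, a lower bound on that class, an estimate for the effect of subtracting a constant, a decomposition of $u$ into members of the class, and a recursion for the unmatched parts. That proof is already short, and our gain is in the number of steps. We need two inequalities, one of which involves no dynamics.

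The gain is larger for maps with discontinuities. Apart from coupling and the Hilbert metric \cite{L95,GOT}, the standard route is the perturbation theorem of Conze and Raugi \cite[Proposition 2.10]{CR}; see \cite[Section 2]{AR} for a summary and \cite[Appendix A]{GL} for a recent version. To apply it near a map $g$, one must first prove that $g$ is exact, meaning that $\|\cP_g^nu\|_1\to0$ whenever $\int u=0$. One must also prove that $\cP_f$ is close to $\cP_g$ as an operator from $\mathrm{BV}$ to $L^1$, as in \cite{K}. We need neither statement. In place of exactness we use only that $\|\cP_g^nu\|_1$ drops once, by an unspecified amount. In place of the operator estimate we use pointwise convergence of the maps. The uniform lower bounds on densities in \cite{OSY}, and the comparison of perturbed and unperturbed partitions, disappear as well.

Several ingredients are borrowed. Contraction in a well-chosen equivalent norm is the idea behind the proof of Harris' theorem by Hairer and Mattingly \cite{HM}. Combining a drift inequality with partial cancellation for signed measures is as in Ca\~nizo and Mischler \cite[Section 3]{CM}. Compactness is used to obtain uniform rates in \cite[Proposition 2.11]{CR}, under the assumption that every sequence is exact. The averaging over geodesics in Lemma~\ref{l:gronwall} is a familiar way of proving Poincar\'e inequalities; compare the segment inequality of \cite{CC}. Lemma~\ref{l:ly} and the growth of intervals in Lemma~\ref{l:cancel} are classical, and we include their proofs. Only textbook facts from analysis and Riemannian geometry are quoted.

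\begin{notation}
Functions are real valued, $u^\pm=\max\{\pm u,0\}$, and $F_n=f_n\circ\dots\circ f_1$. Integrals and $\|\cdot\|_1$ refer to the Riemannian volume $m$. The transfer operator of $f$ is
\[
\cP_fu(x)=\sum_{f(y)=x}\frac{u(y)}{|\det Df(y)|},
\qquad\text{so that}\qquad
\int(\cP_fu)\,h=\int u\,(h\circ f)
\]
for bounded $h$. It is positive and preserves integrals. Thus $|\cP_fu|\le\cP_f|u|$ and $\|\cP_fu\|_1\le\|u\|_1$. Also $\cP_{F_n}=\cP_{f_n}\cdots\cP_{f_1}$.
\end{notation}

\section{Compositions of expanding maps}\label{s:smooth}

\subsection{Results}

Fix a compact connected Riemannian manifold $M$ with empty boundary. Write $\cE(\lambda,\Gamma)$ for the set of $C^2$ maps $f:M\to M$ such that $\|f\|_{C^2}\le\Gamma$ and $|Df(x)v|\ge\lambda|v|$ for all $x\in M$ and $v\in T_xM$.

\begin{mtheorem}[{\cite[Theorem 1]{OSY}}]\label{t:smooth}
To each $\lambda>1$ and $\Gamma\ge0$ there corresponds $\Lambda\in(0,1)$ with the following property. If $\vp$ and $\psi$ are Lipschitz probability densities on $M$, there is a constant $C_{(\vp,\psi)}$ such that
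\[
\|\cP_{F_n}\vp-\cP_{F_n}\psi\|_1\le C_{(\vp,\psi)}\Lambda^n
\]
for all $n\ge0$ and all $f_1,\dots,f_n\in\cE(\lambda,\Gamma)$.
\end{mtheorem}

\begin{remark}
In \cite{OSY} the densities are required to be strictly positive. The proof below applies to all densities in the Sobolev space $W^{1,1}(M)$.
\end{remark}

\subsection{Outline of proof}

The bounds on $\|f\|_{C^2}$ and $\|(Df)^{-1}\|$ allow us to fix $L>0$ such that $J_f=|\det Df|$ satisfies
\begin{equation}\label{e:L}
|\nabla\log J_f|\le(\lambda-1)L\qquad\text{for all }f\in\cE(\lambda,\Gamma).
\end{equation}
Define
\[
w_u=(|\nabla u|-L|u|)^+,\qquad
\|u\|_*=\int\max\{|\nabla u|,L|u|\}=L\|u\|_1+\|w_u\|_1 .
\]
The first lemma says that each map removes a fixed fraction of the term $\|w_u\|_1$ from the norm. The second says that this term is a definite part of the norm.

\begin{lemma}\label{l:drop}
If $f\in\cE(\lambda,\Gamma)$ and $u\in C^1(M)$, then $\cP_fu\in C^1(M)$ and
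\[
\|\cP_fu\|_*\le\|u\|_*-(1-\lambda^{-1})\|w_u\|_1 .
\]
\end{lemma}

\begin{lemma}\label{l:gronwall}
There is $B=B(M,L)$ such that $\|u\|_1\le B\|w_u\|_1$ for all $u\in C^1(M)$ with $\int u=0$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:smooth}]
Let $u\in C^1(M)$ have integral zero. Lemma~\ref{l:gronwall} gives $\|u\|_*\le(1+LB)\|w_u\|_1$, so by Lemma~\ref{l:drop},
\[
\|\cP_fu\|_*\le\Lambda\|u\|_*,\qquad \Lambda=1-\frac{1-\lambda^{-1}}{1+LB}.
\]
Iterating, we get $L\|\cP_{F_n}u\|_1\le\Lambda^n\|u\|_*$. Both sides are continuous on $W^{1,1}(M)$, where $C^1$ functions are dense, so we may take $u=\vp-\psi$.
\end{proof}

\subsection{Details of proof}

\begin{proof}[Proof of Lemma~\ref{l:drop}]
As a local diffeomorphism of $M$, the map $f$ is a finite covering. Locally $\cP_fu=\sum_G(u/J_f)\circ G$, where the inverse branches $G$ satisfy $\|DG\|\le\lambda^{-1}$. So $\cP_fu$ is $C^1$. By \eqref{e:L} and the inequality $|\nabla u|\le L|u|+w_u$,
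\[
|\nabla\cP_fu|\le\lambda^{-1}\cP_f\bigl(|\nabla u|+(\lambda-1)L|u|\bigr)
\le\cP_f\bigl(L|u|+\lambda^{-1}w_u\bigr).
\]
The right side also dominates $L|\cP_fu|$. Integrating gives $\|\cP_fu\|_*\le L\|u\|_1+\lambda^{-1}\|w_u\|_1$, as claimed.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:gronwall}]
Replacing $u$ by $-u$ if necessary, assume that $Z=\{u\le0\}$ has at least half the volume of $M$. Let $R=\operatorname{diam}M$. Call a unit vector $v\in T_xM$ \emph{good} if the geodesic $c_v(t)=\exp_x(tv)$, $0\le t\le R$, meets $Z$. For good $v$,
\begin{equation}\label{e:gronwall}
u^+(x)\le e^{LR}\int_0^Rw_u(c_v(t))\,dt .
\end{equation}
Indeed, if $u(x)>0$, then $\frac{d}{dt}\bigl(e^{Lt}u(c_v(t))\bigr)\ge-e^{Lt}w_u(c_v(t))$ until the first zero of $u\circ c_v$, and we integrate up to that zero.

The image of $\{tv: v\text{ good},\ 0\le t\le R\}$ under $\exp_x$ contains $Z$, and the Jacobian of $\exp_x$ on the ball of radius $R$ is bounded uniformly in $x$. Hence at every $x$ the good vectors fill at least a proportion $p=p(M)>0$ of the unit sphere.

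Now average \eqref{e:gronwall} over $v$ and integrate over $x$, keeping only good vectors on the left and all vectors on the right. The measure used, $dm(x)$ times normalized measure on the unit sphere, is invariant under the geodesic flow (Liouville's theorem). We obtain $p\|u^+\|_1\le Re^{LR}\|w_u\|_1$. Since $\|u\|_1=2\|u^+\|_1$, the lemma holds with $B=2Re^{LR}/p$.
\end{proof}

\section{Compositions of $1D$ piecewise expanding maps}\label{s:pw}

\subsection{Statement of results}

We recall the setting of \cite[Section 3]{OSY}. Let $\cS=\mathbb R/\mathbb Z$. A \emph{piecewise $C^2$ expanding} map $f:\cS\to\cS$ comes with a finite set $\Omega(f)$ of break points, which cut $\cS$ into a partition $\cA_1(f)$ by intervals. On each of these intervals $f$ has a $C^2$ extension to the closure, and $|f'|\ge\lambda$ for a constant $\lambda=\lambda(f)$. We keep the standing assumption $\lambda>2$ of \cite{OSY}. Whether $f$ really jumps at the break points will play no role.

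Let $d_\Omega(f)$ be the least length of an element of $\cA_1(f)$, and put $\cA_n(f)=\bigvee_{i=0}^{n-1}f^{-i}\cA_1(f)$. We write $\Int(J)$ for the interval $J$ without its endpoints.

\begin{definition}
The map $f$ is \emph{enveloping} if, for some $N\ge1$ and each $I\in\cA_1(f)$, the sets $f^N(\Int(J))$ with $J\in\cA_N(f)$ and $J\subset I$ cover $\cS$. The class of enveloping piecewise $C^2$ expanding maps is denoted by $\cE$.
\end{definition}

\subsubsection{Local result}

Let $g\in\cE$ have break points $x_1,\dots,x_k,x_{k+1}=x_1$ in cyclic order, and let $0<\ve<\frac14d_\Omega(g)$. The neighborhood $\cU_\ve(g)$ consists of the maps $f\in\cE$ with break points $y_1,\dots,y_k,y_{k+1}=y_1$ such that, for every $i$,
\[
|y_i-x_i|<\ve\qquad\text{and}\qquad\|f\circ\xi-g\|_{C^2([x_i,x_{i+1}])}<\ve .
\]
Here $\xi$ takes each $[x_i,x_{i+1}]$ affinely onto $[y_i,y_{i+1}]$.

\begin{mtheorem}[{\cite[Theorem 2]{OSY}}]\label{t:local}
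Every $g\in\cE$ admits $\ve>0$, $\Lambda\in(0,1)$ and $C\ge1$ such that
\begin{equation}\label{e:main}
\|\cP_{F_n}\vp-\cP_{F_n}\psi\|_1\le C\Lambda^n\Var(\vp-\psi)
\end{equation}
for all $n\ge1$, all $f_1,\dots,f_n\in\cU_\ve(g)$, and all probability densities $\vp,\psi$ of bounded variation.
\end{mtheorem}

\subsubsection{Global result}

Give $\cE$ the topology generated by the sets $\cU_\ve(g)$.

\begin{mtheorem}[{\cite[Theorem 3]{OSY}}]\label{t:global}
Every continuous curve $\gamma:[a,b]\to\cE$ admits $\Lambda\in(0,1)$ and $C\ge1$ such that \eqref{e:main} holds for all probability densities $\vp,\psi$ of bounded variation whenever $f_i=\gamma(t_i)$ with $a\le t_1\le\dots\le t_n\le b$.
\end{mtheorem}

\begin{remark}
In \cite{OSY} the increments $t_{i+1}-t_i$ are assumed to be small. This turns out to be unnecessary. On the other hand, the proof in \cite{OSY} expresses $\Lambda$ in terms of covering times and derivative bounds, whereas ours obtains it by compactness and gives no formula.
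\end{remark}

\subsection{Proof of local result}

The proof has three steps.

\smallskip\noindent\emph{Step 1.}
All maps near $g$ preserve a compact set $K$ of functions with integral zero.

\smallskip\noindent\emph{Step 2.}
Under iteration of $g$, each nonzero $u\in K$ undergoes some cancellation.

\smallskip\noindent\emph{Step 3.}
By compactness, a fixed number of maps near $g$ send $K$ into $rK$ for some $r<1$.

\smallskip
For $u\in L^1(\cS)$ we use the variation in its dual form
\[
\Var(u)=\sup\Bigl\{\int uh' : h\text{ Lipschitz on }\cS,\ |h|\le1\Bigr\}.
\]
The following facts are standard \cite[Chapter 3]{AFP}. The number $\Var(u)$ is the least total variation of a function equal to $u$ almost everywhere. If it is finite, $u$ has a version with at most countably many discontinuities. If $\int u=0$, then $\|u\|_1\le\Var(u)$. Finally, each set $\{\|u\|_1\le1,\ \Var(u)\le\beta\}$ is compact in $L^1$ (Helly's theorem).

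\medskip\noindent\textbf{Step 1.}
We start from the inequality of Lasota and Yorke \cite{LY}. The proof by test functions is also known; compare \cite{L12}.

\begin{lemma}\label{l:ly}
There are $\ve_0>0$, $\theta\in(0,1)$ and $A>0$ such that
\[
\Var(\cP_fu)\le\theta\Var(u)+A\|u\|_1
\]
for all $f\in\cU_{\ve_0}(g)$ and all $u$ of bounded variation.
\end{lemma}

\begin{proof}
For $f\in\cU_{\ve_0}(g)$ we have $|\xi'-1|\le2\ve_0/d_\Omega(g)$. So for small $\ve_0$ there are bounds $|f'|\ge\lambda_0>2$, $|f''|\le\Gamma$ and $d_\Omega(f)\ge d>0$ common to all such $f$.

Let $h$ be Lipschitz with $|h|\le1$. On each $I\in\cA_1(f)$ put $q=(h\circ f)/f'$, and let $\ell$ be the affine function that agrees with $q$ at the ends of $I$. Then $|\ell'|\le2/(\lambda_0d)$. The function $q-\ell$ vanishes at the break points, so it is Lipschitz on all of $\cS$, and $|q-\ell|\le2/\lambda_0$. Therefore
\begin{align*}
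\int(\cP_fu)\,h'=\int u\,(h'\circ f)
&=\int u\,(q-\ell)'+\int u\Bigl(\ell'+(h\circ f)\frac{f''}{(f')^2}\Bigr)\\
&\le\frac2{\lambda_0}\Var(u)+\Bigl(\frac2{\lambda_0d}+\frac\Gamma{\lambda_0^2}\Bigr)\|u\|_1 .\qedhere
\end{align*}
\end{proof}

Put $\beta=(A+1)/(1-\theta)>1$ and consider the compact set
\[
K=\Bigl\{u\in L^1(\cS):\int u=0,\ \ \|u\|_1\le1,\ \ \Var(u)\le\beta\Bigr\}.
\]
For $u\in K$ and $f\in\cU_{\ve_0}(g)$,
\begin{equation}\label{e:room}
\Var(\cP_fu)\le\theta\beta+A=\beta-1 .
\end{equation}
Thus $\cP_fK\subset K$, with room to spare in the variation. It remains to make room in the $L^1$ norm.

\medskip\noindent\textbf{Step 2.}
This step concerns one map and one function, and no uniformity is claimed.

\begin{lemma}\label{l:cancel}
For every $u\in K$ there is $n\ge1$ with $\|\cP_g^nu\|_1<1$.
\end{lemma}

\begin{proof}
We may assume $u\ne0$. Since $\int u=0$, we have $u^-\neq0$, and $u$ is positive at some point of continuity, hence on an open arc $J$.

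Some image $g^s(J)$ contains $\Int(I)$ for an $I\in\cA_1(g)$, by the usual growth argument, which is also used in \cite{OSY}. Suppose not. Then any open arc in $g^s(J)$ contains at most one break point, so it has an open subarc of at least half its length that contains none. The image of this subarc is not all of $\cS$, so it is an open arc in $g^{s+1}(J)$, at least $\lambda(g)/2>1$ times as long as the original arc. Repeating this gives arcs of unbounded length, which is absurd.

Since $g$ is enveloping, it follows that $g^n(J)=\cS$ for some $n\ge1$. Hence $\cP_g^nu^+>0$ almost everywhere. As $\cP_g^nu^-\neq0$,
\[
\|\cP_g^nu\|_1=\|u\|_1-2\int\min\{\cP_g^nu^+,\cP_g^nu^-\}<1 .\qedhere
\]
\end{proof}

\noindent\textbf{Step 3.}
We use the compactness of $K$ twice, first for continuity and then for uniformity.

\begin{lemma}\label{l:cont}
For every $u\in K$, \ $\sup_{f\in\cU_\ve(g)}\|\cP_fu-\cP_gu\|_1\to0$ as $\ve\to0$.
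\end{lemma}

\begin{proof}
Let $g_j\in\cU_{\ve_j}(g)$ with $\ve_0\ge\ve_j\to0$. Then $g_j\to g$ pointwise off $\Omega(g)$. For continuous $h$, dominated convergence gives
\[
\int(\cP_{g_j}u)\,h=\int u\,(h\circ g_j)\longrightarrow\int u\,(h\circ g)=\int(\cP_gu)\,h .
\]
So $\cP_gu$ is the only possible $L^1$ limit point of the sequence $\cP_{g_j}u$. This sequence lies in the compact set $K$, and therefore converges to $\cP_gu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:local}]
Given $u\in K$, take $n=n_u$ from Lemma~\ref{l:cancel}. Transfer operators do not increase the $L^1$ norm, so replacing the $f_i$ by $g$ one at a time gives
\[
\|\cP_{F_n}v\|_1\le\|\cP_g^nu\|_1+\|v-u\|_1+\sum_{i=1}^n\bigl\|(\cP_{f_i}-\cP_g)\cP_g^{i-1}u\bigr\|_1 .
\]
By Lemma~\ref{l:cont}, there are $r_u<1$ and $\ve_u\in(0,\ve_0]$ such that the right side is at most $r_u$ whenever $\|v-u\|_1<\ve_u$ and all $f_i\in\cU_{\ve_u}(g)$. The bound on the left side then persists for all $n\ge n_u$.

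Cover $K$ by finitely many of the balls $\{v:\|v-u\|_1<\ve_u\}$. Over their centers, let $\ve$ be the least $\ve_u$, let $n_0$ be the greatest $n_u$, and let $r<1$ be the greatest of the $r_u$ and $1-1/\beta$. In view of \eqref{e:room},
\[
\cP_{F_{n_0}}K\subset rK\qquad\text{for all }f_1,\dots,f_{n_0}\in\cU_\ve(g).
\]
By linearity and the invariance of $K$, we get $\cP_{F_n}K\subset r^{\lfloor n/n_0\rfloor}K$ for all $n$ and all $f_i\in\cU_\ve(g)$. If $u\ne0$ has bounded variation and integral zero, then $u/\Var(u)\in K$. Hence, with $\Lambda=r^{1/n_0}$ and $C=\beta/r$,
\begin{equation}\label{e:bv}
\|\cP_{F_n}u\|_1\le\Var(\cP_{F_n}u)\le C\Lambda^n\Var(u).
\end{equation}
Take $u=\vp-\psi$.
\end{proof}

\subsection{Proof of global result}

Estimate \eqref{e:bv} bounds variation by variation, so it can be applied repeatedly.

\begin{proof}[Proof of Theorem~\ref{t:global}]
Each $\gamma(t)$ has an open neighborhood on which \eqref{e:bv} holds. Finitely many of these cover the curve, and we let $C_0\ge1$ and $\Lambda<1$ be the largest of their constants. Their preimages cover $[a,b]$ with some Lebesgue number $\eta>0$. Divide $[a,b]$ into $Q$ intervals shorter than $\eta$.

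Because the $t_i$ are monotone, $f_1,\dots,f_n$ splits into at most $Q$ blocks of consecutive maps, each block lying in one of the neighborhoods. Applying \eqref{e:bv} to each block gives, for $u=\vp-\psi$,
\[
\|\cP_{F_n}u\|_1\le\Var(\cP_{F_n}u)\le C_0^{Q}\Lambda^n\Var(u).\qedhere
\]
\end{proof}

If the parameter does move slowly, monotonicity can be dropped instead. Choose $j$ with $C_0\Lambda^j\le\frac12$, and suppose only that $t_i\in[a,b]$ and $|t_{i+1}-t_i|\le\eta/j$. Then any $j$ consecutive maps lie in one of the neighborhoods, so they reduce $\Var(u)$ by at least half.

\end{document}
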